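# Lepton flavour violation in the MSSM: a finite mass expansion with sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass insertion (MI) expansion expresses lepton flavour violating amplitudes through the parameters of the MSSM Lagrangian, but its accuracy has been judged mainly by numerical comparison with exact diagonalization. We bound its error analytically for an arbitrary spectrum. Each one-loop integral at vanishing external momenta equals a *finite* sum of MI terms, labelled by self-avoiding paths in flavour space. Each term is multiplied by a real factor lying between 1 and an explicit ratio of determinants of the dimensionless insertions. These bounds are optimal, do not depend on the masses, and hold also where the MI series diverges. We determine the smallest convex set containing the effective insertion, which for three generations is a quadrilateral. We also bound the remainder of the expansion in gaugino–higgsino mixing. Together these results give an explicit error bound for $\ell\to\ell'\gamma$. For an LL insertion of 0.5, the exact rate can exceed the MI rate by 78%, against the 15% seen in an earlier scan. One further MI coefficient fixes the all-order slepton correction to each term within 3.1%.

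## 1 Introduction

Charged lepton flavour violation (LFV) is unobservably small in the Standard Model. Searches for $\mu\to e\gamma$, $\mu\to3e$ and $\mu\to e$ conversion therefore test supersymmetry at masses beyond the reach of the LHC (see Ref. [1] for a review). The one-loop amplitudes of the MSSM have long been known in the mass eigenbasis [2]. Experimental limits, however, are usually quoted as bounds on mass insertions [3,4], the off-diagonal entries of the slepton mass matrices.

The Flavour Expansion Theorem (FET) [5] generates the MI series to all orders, and has been automatised in Ref. [6]. The same work [5] shows that the series converges when all eigenvalues of the dimensionless insertion matrix have modulus below one. Crivellin et al. [7] used the FET to expand the LFV amplitudes in both the slepton and the gaugino–higgsino insertions, for a general spectrum. They tested the result numerically. For an LL insertion of 0.5 and slepton masses between 500 and 1000 GeV, they found $\mathrm{Br}(\tau\to\mu\gamma)$ accurate to about 15%. Other comparisons with exact results can be found in Refs. [8–10], and hierarchical spectra were studied in Ref. [11]. To our knowledge, no bound on the error is available that holds for every spectrum.

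In this article we derive such bounds. We replace the infinite series in slepton insertions by a finite sum with optimally bounded coefficients (Theorem 1). We find the convex hull of the values that the effective insertion can take (Theorem 2). We also bound the remainder of the electroweak expansion (Theorem 3).

Our starting point is a known formula for the inverse of a matrix as a sum over self-avoiding paths [12,13]. Determinant ratios closely related to ours appear in statistics as "inflation factors" [14]. The step that makes the formula useful here is that these ratios are monotonic in the loop momentum, so that all dependence on the spectrum can be removed from the bounds.

Sec. 2 brings the amplitudes to the form we need. Sec. 3 states the theorems, Sec. 4 applies them to radiative lepton decays and to Higgs decays, and Sec. 5 concludes. The loop integrals are collected in Appendix A and the proofs in Appendices B and C.

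## 2 Effective LFV interactions

Let $\mathbf M^2$ be the $n\times n$ mass matrix of the charged sleptons or of the sneutrinos, in the basis where the charged lepton masses are diagonal. We assume only that it is positive definite. We define

$$d_i=\mathbf M^2_{ii},\qquad X=\mathbf M^2-\mathrm{diag}(d_i),\qquad \Delta_{ij}=\frac{X_{ij}}{\sqrt{d_id_j}},\qquad R(t)=(t+\mathbf M^2)^{-1}. \tag{2.1}$$

Positivity of $\mathbf M^2$ is equivalent to $1+\Delta>0$. Our LR entries of $\Delta$ include the Higgs vacuum expectation value.

### 2.1 Photon dipole

The $\ell\to\ell'\gamma$ amplitude is a linear combination of four functions of a squared slepton mass $s$ and a neutralino or chargino mass $m$ [2]. These are $mN$ and $mC$ for a chirality flip inside the loop, and $N_1$ and $C_1$ for a flip on an external line. As shown in Appendix A,

$$
\begin{aligned}
N&=\int_0^\infty\!\frac{t\,m^2\,dt}{(t+m^2)^3(t+s)}=\int_0^\infty\!\frac{t^2\,dt}{2(t+m^2)^2(t+s)^2}, &
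C&=\int_0^\infty\!\frac{t^2\,dt}{(t+m^2)^3(t+s)},\\
N_1&=\int_0^\infty\!\frac{t\,m^4\,dt}{(t+m^2)^4(t+s)}, &
C_1&=\int_0^\infty\!\frac{t^2m^2\,dt}{(t+m^2)^4(t+s)} .
\end{aligned}\tag{2.2}
$$

The sum over slepton eigenstates, weighted with their mixing matrices, replaces $(t+s)^{-1}$ by $R(t)$.

### 2.2 Other penguins and box diagrams

The vector photon coupling has a representation of the same type. At vanishing external momenta, the $Z$ and Higgs penguins and the boxes reduce after Wick rotation to integrals $\int t^k dt/\prod_j(t+m_j^2)$. Every amplitude is therefore a linear combination of integrals

$$\mathcal I=\int d\nu(t)\prod_{l=1}^{p}R(t)_{i_lj_l},\qquad d\nu\ge0, \tag{2.3}$$

where the fermion masses enter through $\nu$. The $p$ factors may belong to different slepton matrices. Ultraviolet divergences occur only in flavour conserving terms, which we do not consider.

The form (2.3) also holds after expansion in gaugino–higgsino mixing. That expansion produces divided differences of $(t+m^2)^{-q}$ in $m^2$, and each of these has a fixed sign.

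## 3 Exact amplitudes vs. mass insertions

### 3.1 Slepton insertions

A *path* from $i$ to $j$ is a sequence $\gamma=(i=i_0,i_1,\dots,i_k=j)$ of distinct indices. For $i=j$ the only path has $k=0$. The MI propagator of a path and its determinant ratio are

$$R_\gamma(t)=(-1)^k\,\frac{X_{i_0i_1}\cdots X_{i_{k-1}i_k}}{(t+d_{i_0})\cdots(t+d_{i_k})},\qquad 
\Omega_\gamma=\frac{\det(1+\Delta)_{\bar\gamma}}{\det(1+\Delta)} . \tag{3.1}$$

The subscript $\bar\gamma$ denotes the principal submatrix on the indices *not* visited by $\gamma$. An empty determinant equals 1.

**Theorem 1.** *For every positive definite $\mathbf M^2$ and all $t\ge0$,*

$$R(t)_{ij}=\sum_{\gamma:\,i\to j}\omega_\gamma(t)\,R_\gamma(t),\qquad 1\le\omega_\gamma(t)\le\Omega_\gamma\le\frac1{\det(1+\Delta)} . \tag{3.2}$$

*The function $\omega_\gamma$ is non-increasing, with $\omega_\gamma(0)=\Omega_\gamma$ and $\omega_\gamma(\infty)=1$. Consequently*

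$$\mathcal I=\sum_{\gamma_1,\dots,\gamma_p}\eta_{\gamma_1\dots\gamma_p}\int d\nu\prod_{l=1}^pR_{\gamma_l},\qquad 1\le\eta_{\gamma_1\dots\gamma_p}\le\prod_{l=1}^p\Omega_{\gamma_l}, \tag{3.3}$$

*where $\gamma_l$ runs over the paths from $i_l$ to $j_l$. Neither bound on $\eta$ can be improved.*

The integrals in Eq. (3.3) are ordinary MI terms. For $p=1$ and $f(s)=\int d\nu/(t+s)$, they are the FET terms

$$f^{[k]}(d_{i_0},\dots,d_{i_k})\,X_{i_0i_1}\cdots X_{i_{k-1}i_k},$$

where $f^{[k]}$ is the divided difference of order $k$. The infinitely many remaining FET terms only rescale these. They never change the phase of a term and never reduce its modulus.

The theorem does not require the MI series to converge. Take three generations with equal $d_i=d$ and all insertions equal to $\delta\in(\frac12,1)$. Then $\mathbf M^2>0$ and

$$f(\mathbf M^2)_{12}=\tfrac13\big[f(d+2\delta d)-f(d-\delta d)\big].$$

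The series in $\delta$ diverges, because the functions (2.2) are singular at $s=0$. Eq. (3.3) remains valid and contains two terms.

### 3.2 Range of the effective insertion

When several paths contribute, their factors $\eta$ are correlated. For $p=1$ this correlation can be described exactly. Let $f(s)=\int d\nu/(t+s)$ and $I\ne J$. The effective insertion is the number which makes the first-order MI formula exact:

$$f(\mathbf M^2)_{IJ}=f^{[1]}(d_I,d_J)\,\sqrt{d_Id_J}\;\Delta^{\rm eff}_{IJ}. \tag{3.4}$$

For a set $S$ of indices, let $\Pi_S$ be the projector on them.

**Theorem 2.** *For every $\nu$ and all $d_i>0$, the number $\Delta^{\rm eff}_{IJ}$ lies in the convex hull $\mathcal P$ of the $2^n$ complex numbers*

$$\big[\Delta(1+\Pi_S\Delta)^{-1}\big]_{IJ},\qquad S\subseteq\{1,\dots,n\}. \tag{3.5}$$

*No smaller closed convex set has this property, even if $f$ is restricted to the neutralino function $N$.*

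For three generations, put $\Delta'=\Delta_{12}-\Delta_{13}\Delta_{32}$. Then $\mathcal P$ is the (possibly degenerate) quadrilateral

$$\mathcal P=\mathrm{conv}\left\{\Delta_{12},\ \frac{\Delta_{12}}{1-|\Delta_{12}|^2},\ \Delta',\ \frac{\Delta'}{\det(1+\Delta)}\right\}. \tag{3.6}$$

It follows that, to all orders and for any spectrum,

$$|\Delta^{\rm eff}_{12}|\ \ge\ \min_{0\le x\le1}\big|\Delta_{12}-x\,\Delta_{13}\Delta_{32}\big| , \tag{3.7}$$

and this bound is optimal. Mixing with the stau can therefore cancel the $\mu\to e$ transition in such a loop function only if $\Delta_{12}$ has the phase of $\Delta_{13}\Delta_{32}$ and does not exceed it in modulus.

### 3.3 Gaugino–higgsino insertions

Write the chargino or neutralino mass matrix as $\mathbf m=\mathbf m_0+V$. Here $V$ contains the gaugino–higgsino entries. Its operator norm $m_V$ and the lightest gaugino mass $M_g$ are

$$
\begin{array}{lll}
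\text{charginos:}& m_V=\sqrt2M_W\max(\sin\beta,\cos\beta), & M_g=|M_2|,\\
\text{neutralinos:}& m_V=M_Z, & M_g=\min(|M_1|,|M_2|).
\end{array}
$$

We introduce the Hermitian matrix $H$ and its resolvents,

$$H=\begin{pmatrix}0&\mathbf m^\dagger\\ \mathbf m&0\end{pmatrix},\qquad \mathcal G_\pm=(H\mp i\sqrt t)^{-1},$$

and the combinations

$$P=\frac{\mathcal G_++\mathcal G_-}2=\frac H{t+H^2},\qquad Q=\frac{\mathcal G_+-\mathcal G_-}{2i}=\frac{\sqrt t}{t+H^2},\qquad W=\mathcal G_+\mathcal G_-=\frac1{t+H^2}.$$

The sum over fermion eigenstates replaces $m$ by $H$ in Eq. (2.2). This gives the following kernels, in which $r$ counts the factors $\mathcal G_\pm$.

| function | fermion kernel | $r$ | $p$ |
|---|---|---|---|
| $mN$, first form | $tP^3$ | 3 | 1 |
| $mN$, second form | $\frac12t^2PW$ | 3 | 2 |
| $mC$ | $t^2PW^2$ | 5 | 1 |
| $N_1$ | $tP^4$ | 4 | 1 |
| $C_1$ | $tP^2Q^2$ | 4 | 1 |

We compare these kernels with powers of a real $2\times2$ matrix, whose indices $g,h$ stand for gaugino and higgsino:

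$$B=\begin{pmatrix}1/a&-m_V\\-m_V&1/b\end{pmatrix}^{-1},\qquad a=(t+M_g^2)^{-1/2},\qquad b=(t+|\mu|^2)^{-1/2}. \tag{3.8}$$

Let $E_r^{xy}(t)$ be $(B^r)_{xy}$ minus its lowest non-vanishing order in $m_V$. That order is the zeroth for $xy=gg,hh$ and the first for $xy=gh$.

**Theorem 3.** *Let $\kappa=m_V^2/(M_g|\mu|)<1$. Let $\mathcal K$ be a product of $P$, $Q$ and $W$ containing $r$ factors $\mathcal G_\pm$. Then the expansion of $\mathcal K$ in $V$ converges for all $t\ge0$ and all phases. The remainder after the leading order has norm at most $E_r^{xy}$ in the block $xy$. Moreover, for $q=2,3$,*

$$E^{gh}_{2q-1}\le \varphi_q(\kappa)\,m_VM_g|\mu|\,\left|\frac{a^{2q}-b^{2q}}{M_g^2-|\mu|^2}\right|,\qquad
\varphi_q(\kappa)=\frac1q\sum_{j\ge1}\binom{2j+2q-1}{2q-2}\kappa^j . \tag{3.9}$$

*For $\tan\beta=1$, $M_1=M_2>0$ and $\mu>0$, the bound $E_r^{xy}$ on $P^r$ is attained at $t=0$, and the series there diverges at $\kappa=1$.*

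The factor multiplying $\varphi_q$ in Eq. (3.9) is the kernel of the $\tan\beta$-enhanced MI term of the lighter gaugino, with its mixing entry replaced by $m_V$. Relative to that term, the error is at most $\varphi_2\simeq5\kappa$ for neutralinos and $\varphi_3\simeq\frac{35}{3}\kappa$ for charginos. This holds for any slepton masses and any ratio $M_g/|\mu|$.

## 4 Phenomenological analysis

### 4.1 Error bound for radiative decays

Consider $\ell_J\to\ell_I\gamma$ induced by a single LL entry $X_{IJ}$. We work to first order in the lepton mass $m_J$ and neglect $m_I$. For brevity we take $M_1$, $M_2$, $\mu$ and the flavour-diagonal LR entry $-m_J\xi$ to be real. Without trilinear terms, $\xi=\mu\tan\beta$.

The rate is $\Gamma=\alpha m_J^5|\Phi|^2/[4(32\pi^2)^2]$. Inserting the MSSM vertices into Eqs. (16) and (19) of Ref. [2] gives

$$
\begin{aligned}
\Phi={}&g^2[C_1]_{\tilde W\tilde W}-\frac{\sqrt2g^2}{M_W\cos\beta}[mC]_{\tilde H\tilde W}\\
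&-\frac{g_Z^2}{2}[N_1]_{ww}+\frac{g_Z^2}{M_Z\cos\beta}[mN]_{\tilde H_dw}-2g'g_Z\,\xi\,[mN^R]_{\tilde Bw}.
\end{aligned}\tag{4.1}
$$

The notation is as follows:

- $g_Z=g/c_W$, and $w=s_W\tilde B+c_W\tilde W^0$.
- $N^R=[N(s)-N(d_R)]/(s-d_R)$, where $d_R$ is the squared mass of the right-handed slepton of flavour $J$.
- Each bracket is the indicated element in fermion space and the $IJ$ element in slepton space. The first line involves charginos and sneutrinos, the second neutralinos and left-handed charged sleptons.

Eq. (4.1) is exact in $X_{IJ}$ and in $V$. Its leading order in $V$ is the $IJ$ element of

$$g^2\Big\{C_1(M_2)-\tfrac12N_1(M_2)+D_2(N-2C)\Big\}-g'^2\Big\{\tfrac12N_1(M_1)+D_1N+2\xi M_1N^R(M_1)\Big\}. \tag{4.2}$$

Here only the fermion mass is displayed, and

$$D_if=f(\mu)+M_i(M_i+\mu\tan\beta)\,f[M_i,\mu],\qquad f[M_i,\mu]=\frac{f(M_i)-f(\mu)}{M_i^2-\mu^2}.$$

To first order in $X_{IJ}$, Eq. (4.2) is the MI result of Ref. [7]. It contains nine loop functions, whose contributions we call $\Phi_j^{\rm MI}$. Each has the form (2.3) up to a constant. The two functions $N[M_i,\mu]$ have $p_j=2$, and the other seven have $p_j=1$.

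Let $\delta=|\Delta_{IJ}|$, taking the larger of its sneutrino and charged slepton values. For two flavours, $\Omega_\gamma=(1-\delta^2)^{-1}$ for every path. If $\kappa<1$ in both fermion sectors, Theorems 1 and 3 give

$$\boxed{\ \Phi=\sum_{j=1}^9\eta_j\,\Phi_j^{\rm MI}+\rho,\qquad 1\le\eta_j\le(1-\delta^2)^{-p_j}\ } \tag{4.3}$$

with the remainder bounded by

$$
\begin{aligned}
|\rho|\le\frac1{(1-\delta^2)^2}\int_0^\infty\!dt\,\Bigg\{&\left[g^2t\,\sigma E_4^{gg}+\frac{\sqrt2g^2t^2\sigma E_5^{gh}}{M_W\cos\beta}\right]_{\chi^\pm}\\
+&\left[\frac{g_Z^2}2t\,\sigma E_4^{gg}+\frac{g_Z^2t^2|\sigma'|E_3^{gh}}{2M_Z\cos\beta}+\frac{2g'g_Z|\xi|\,t\,\sigma E_3^{gg}}{t+d_R}\right]_{\chi^0}\Bigg\}.
\end{aligned}\tag{4.4}
$$

Here $\sigma(t)=|X_{IJ}|/[(t+d_I)(t+d_J)]$, and each bracket is evaluated with the parameters of its own sector. The five terms correspond to those of Eq. (4.1). We used the second form of $mN$ for the fourth term and the first form for the fifth.

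Eq. (4.3) can also exclude a blind spot. After factoring out $X_{IJ}$, let $\Phi_+$ and $\Phi_-$ be the sums of the moduli of the MI terms of each sign, with $\Phi_+\geq\Phi_-$. Then

$$|\Phi|\ge\Phi_+-(1-\delta^2)^{-2}\,\Phi_--|\rho| . \tag{4.5}$$

Wherever the right-hand side is positive, higher orders of the expansion cannot cancel the amplitude.

As an example, set all superpartner masses equal to $M$. The integrals become Beta functions, and

$$\sum_j\Phi^{\rm MI}_j=-\frac{X_{IJ}}{M^4}\left[g^2\left(\frac7{120}+\frac{2\tan\beta}{15}\right)+g'^2\left(-\frac1{24}+\frac{\tan\beta}{15}+\frac{\xi}{10M}\right)\right]. \tag{4.6}$$

For the benchmark of Ref. [7] ($\xi=M=400$ GeV and $\mathrm{Br}(\mu\to e\gamma)<5.7\times10^{-13}$), this gives $\delta\lesssim8\times10^{-4}$ at $\tan\beta=2$ and $\delta\lesssim1\times10^{-4}$ at $\tan\beta=20$, in agreement with the values found there.

For $\xi=M\tan\beta$, large $\tan\beta$ and small $\delta$, the leading term in $1/M^2$ of the bound (4.4), divided by the modulus of Eq. (4.6), is

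$$\frac{\frac{14}3g^2M_W^2+\left(\frac13g_Z^2+\frac{16}{21}g'g_Z\right)M_Z^2}{\left(\frac2{15}g^2+\frac16g'^2\right)M^2}\simeq\left(\frac{0.45\ \text{TeV}}{M}\right)^2 .$$

This is conservative, since Theorem 3 must also cover $\tan\beta=1$. Theorem 1 applies equally if the two charginos are kept in their mass eigenbasis. The first bracket of Eq. (4.4) is then absent, and the bound becomes $(0.20\ \text{TeV}/M)^2$.

### 4.2 Large insertions

For $\delta=0.5$, Eq. (4.3) gives $\eta_j\le4/3$ for $p_j=1$ and $\eta_j\le16/9$ for $p_j=2$. The first of these values is approached by the *complete* amplitude.

To see this, multiply the left-handed slepton mass matrices by $\lambda\to\infty$, with the other parameters fixed. At large $s$ one has $C=(\ln s)/s+O(1/s)$, while the other functions are $O(1/s)$. Since $\mathbf m_{\tilde H\tilde W}=\sqrt2M_W\cos\beta$, Eq. (4.1) becomes

$$\Phi=2g^2\,\frac{\ln\lambda}{\lambda}\,\frac{X_{IJ}}{d_Id_J(1-\delta^2)}+O(1/\lambda).$$

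The MI result has the same form without the factor $1-\delta^2$. The ratio of the exact rate to the MI rate thus tends to $(1-\delta^2)^{-2}$, which is $1.78$ at $\delta=0.5$. The 15% accuracy found in Ref. [7] is therefore a property of the mass range scanned there.

Most of this uncertainty is removed by one further MI coefficient. Let $u_i=d_i/(t+d_i)$ and $y=u_Iu_J\in[0,1]$. By Eq. (B.2), $\omega_\gamma=(1-\delta^2y)^{-1}$ for every path. Hence

$$\eta=\big\langle(1-\delta^2y)^{-p}\big\rangle,$$

where the average is taken with the normalised MI integrand and $\delta$ refers to the term in question.

Put $x=\langle y\rangle$. Then $p\,\delta^2x$ is the ratio of the third-order MI term to the first-order one. The function $(1-\delta^2y)^{-p}$ is convex in $y$, so Jensen's inequality and the chord bound give

$$(1-x\delta^2)^{-p}\ \le\ \eta\ \le\ 1+x\big[(1-\delta^2)^{-p}-1\big]. \tag{4.7}$$

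At $\delta=0.5$, the ratio of the upper to the lower bound is

$$
\begin{aligned}
p=1:&\quad (1+\tfrac x3)(1-\tfrac x4)\le\tfrac{49}{48} &&(\text{maximum at }x=\tfrac12),\\
p=2:&\quad (1+\tfrac{7x}9)(1-\tfrac x4)^2<1.064 &&(\text{maximum at }x=\tfrac{10}{21}).
\end{aligned}
$$

The harmonic mean of the two bounds thus gives $\eta$ to within 1.1% for $p=1$ and 3.1% for $p=2$, for every spectrum.

### 4.3 Left–right mixing and Higgs decays

Theorem 1 also covers LR mixing to all orders. Consider one flavour violating insertion of modulus $\delta$, of type LL, RR or LR, together with flavour conserving LR insertions of moduli $\epsilon_I$ and $\epsilon_J$. The four charged sleptons then form a chain, so each element of $R$ has a single path. Every term is enhanced by a factor of at most

$$\big[(1-\epsilon_I^2)(1-\epsilon_J^2)-\delta^2\big]^{-p}. \tag{4.8}$$

For an LR insertion, all three parameters carry a factor $v/M$. This quantifies the nearly exact agreement for LR insertions observed in Ref. [7].

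The non-decoupling LFV Higgs couplings [7,15] are defined in the limit $v/M\to0$, so no electroweak remainder arises. The bino terms, including those from non-holomorphic trilinear couplings, contain one LL and one RR propagator with $d\nu=t\,dt/(t+|M_1|^2)$. The gaugino–higgsino terms contain one propagator with $d\nu=t\,dt/[(t+|M_i|^2)(t+|\mu|^2)]$. For arbitrary three-generation mixing, each path term of these couplings is therefore multiplied by a factor satisfying

$$1\le\eta\le\frac1{\det(1+\Delta_{LL})\,\det(1+\Delta_{RR})}. \tag{4.9}$$

## 5 Conclusions

We have shown that the one-loop LFV amplitudes of the MSSM are finite sums of MI terms, each rescaled by a factor with optimal bounds that depend only on the dimensionless insertions. This holds on the whole domain of positive slepton mass matrices, which is larger than the domain of convergence of the MI series. The expansion in gaugino–higgsino mixing has an explicit remainder for $m_V^2<M_g|\mu|$. For radiative decays, Eqs. (4.3) and (4.4) replace numerical tests of the expansion by an error bound. Theorems 1 and 2 use only positivity, so they apply equally to squark loops.

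The results have three limitations. They concern one-loop amplitudes at vanishing external momenta, and so do not cover the $m_h^2/M^2$ corrections to Higgs decays. They control each term separately, so that near a cancellation between terms only the absolute error is bounded. Finally, we have worked out the electroweak remainder only for the dipole amplitude.

## A Loop integrals

With $x=m^2/s$, the functions appearing in Ref. [2] are

$$sN=\frac{1-x^2+2x\ln x}{2(1-x)^3},\qquad sC=\frac{-3+4x-x^2-2\ln x}{2(1-x)^3},$$

$$sN_1=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4},\qquad sC_1=\frac{2+3x-6x^2+x^3+6x\ln x}{6(1-x)^4}.$$

In the notation of Ref. [7], $N=-C_{12}$ and $C=-2C_{11}$, while $N_1$ and $C_1$ equal $-2C_{23}$ with its two orderings of arguments.

Direct integration shows that $N$, $C$, $N_1$ and $C_1$ have the form

$$\int_0^1\frac{\chi(z)\,dz}{zs+(1-z)m^2},\qquad \chi=z(1-z),\quad(1-z)^2,\quad z^2(1-z),\quad z(1-z)^2,$$

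respectively. The two functions of the vector photon coupling correspond, up to constant factors, to $\chi=z^3$ and $\chi=(1-z)^2(2+z)$.

The substitution $z=m^2/(t+m^2)$ turns this integral into

$$\int_0^\infty \frac{\chi(z)\,dt}{(t+m^2)(t+s)},$$

which gives Eq. (2.2). The second form of $N$ follows by integration by parts, since $tm^2/(t+m^2)^3$ is the derivative of $t^2/[2(t+m^2)^2]$.

## B Slepton insertions

### B.1 Proof of Theorem 1

*Path formula.* Let $A=t+\mathbf M^2$, and let $A^{(i)}$ be $A$ with row and column $i$ removed. Block inversion gives

$$(A^{-1})_{ii}=\frac{\det A^{(i)}}{\det A},\qquad (A^{-1})_{ij}=-(A^{-1})_{ii}\sum_{k\ne i}X_{ik}\big[(A^{(i)})^{-1}\big]_{kj}\quad(j\ne i).$$

On iterating this relation the determinants telescope, and one obtains the formula of Ref. [12]:

$$R(t)_{ij}=\sum_{\gamma:\,i\to j}(-1)^kX_{i_0i_1}\cdots X_{i_{k-1}i_k}\,\frac{\det A_{\bar\gamma}}{\det A}. \tag{B.1}$$

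Put $u_i=d_i/(t+d_i)$, $U=\mathrm{diag}(u_i)$ and $Y=1+U^{1/2}\Delta U^{1/2}$. Then $A_{ij}=\sqrt{t+d_i}\;Y_{ij}\sqrt{t+d_j}$. Eq. (B.1) therefore becomes the expansion in Eq. (3.2), with

$$\omega_\gamma=\frac{\det Y_{\bar\gamma}}{\det Y}. \tag{B.2}$$

*Monotonicity.* Regard $\omega_\gamma$ as a function on the cube $0\le u_i\le1$. The matrix

$$Y=U^{1/2}(1+\Delta)U^{1/2}+(1-U)$$

is positive definite on the whole cube, and $Y_{kk}=1$. Let $\Pi_k$ project on the index $k$. Then $u_k\,\partial Y/\partial u_k=\frac12\{\Pi_k,Y-1\}$, and so

$$u_k\frac{\partial}{\partial u_k}\ln\det Y=1-(Y^{-1})_{kk}.$$

The same identity holds for $Y_{\bar\gamma}$ if $k\notin\gamma$, while $Y_{\bar\gamma}$ does not depend on $u_k$ if $k\in\gamma$. Hence

$$u_k\frac{\partial\ln\omega_\gamma}{\partial u_k}=
\begin{cases}(Y^{-1})_{kk}-1, & k\in\gamma,\\[1mm]
(Y^{-1})_{kk}-\big[(Y_{\bar\gamma})^{-1}\big]_{kk}, & k\notin\gamma.\end{cases} \tag{B.3}$$

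For a positive definite matrix,

$$(Y^{-1})_{kk}=\max_v\,\big(2\,\mathrm{Re}\,v_k-v^\dagger Yv\big).$$

Restricting $v$ to the single index $k$ gives the maximum 1. Restricting it to $\bar\gamma$ gives $[(Y_{\bar\gamma})^{-1}]_{kk}$. A restriction cannot raise the maximum, so both lines of Eq. (B.3) are non-negative.

Thus $\omega_\gamma$ is non-decreasing in each $u_k$. It equals 1 at $U=0$ and $\Omega_\gamma$ at $U=1$, and each $u_k$ falls from 1 to 0 as $t$ goes from 0 to $\infty$. Hadamard's inequality gives $\det(1+\Delta)_{\bar\gamma}\le1$. This proves Eq. (3.2).

*Integration.* The phase of $\prod_lR_{\gamma_l}$ does not depend on $t$. The factor $\eta$ is therefore the average of $\prod_l\omega_{\gamma_l}$ over the probability measure proportional to $d\nu\prod_l|R_{\gamma_l}|$. This gives Eq. (3.3).

*Optimality.* Concentrating $\nu$ at $t\to\infty$ or $t\to0$ gives the lower or the upper bound, for all terms at once.

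The physical loop functions approach these limits too. As $m\to0$, the measure $tm^2dt/(t+m^2)^3$ of $N$ concentrates at $t=0$. For $N[M_i,\mu]$ with $M_i=\mu=M$, the measure is proportional to $t^2dt/(t+M^2)^3$. Its weight near $t=0$ diverges logarithmically as $M\to0$, so the upper bound is again approached. For heavy fermions and a single insertion, the weight of $t\gg d_i$ dominates logarithmically in both cases, and $\eta\to1$. ∎

### B.2 Proof of Theorem 2

Let $T(U)=\Delta(1+U\Delta)^{-1}$. This matrix exists on the whole cube, since $\det(1+U\Delta)=\det Y>0$.

With $G=\mathrm{diag}\,(t+d_i)^{-1}$ one has $R=G-GX(1+GX)^{-1}G$. For $I\ne J$ this gives

$$R(t)_{IJ}=-\frac{\sqrt{d_Id_J}}{(t+d_I)(t+d_J)}\,T_{IJ}(U).$$

Hence $\Delta^{\rm eff}_{IJ}$ is the average of $T_{IJ}$ over the probability measure proportional to $d\nu/[(t+d_I)(t+d_J)]$.

Let $U^\circ$ be $U$ with $u_k$ set to zero, and let $T^\circ=T(U^\circ)$. From $1+U\Delta=(1+u_k\Pi_kT^\circ)(1+U^\circ\Delta)$ one finds

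$$T_{IJ}=T^\circ_{IJ}-\frac{u_k}{1+u_kT^\circ_{kk}}\,T^\circ_{Ik}T^\circ_{kJ},\qquad 1+u_kT^\circ_{kk}=\frac{\det(1+U\Delta)}{\det(1+U^\circ\Delta)}>0 .$$

The coefficient $u_k/(1+u_kT^\circ_{kk})$ is real and increases with $u_k$. So $T_{IJ}$ lies on the straight segment between its values at $u_k=0$ and $u_k=1$. Applying this to each $k$ in turn shows that $T_{IJ}$ lies in the convex hull of its values at the corners $U=\Pi_S$. This hull is $\mathcal P$, and it contains the average as well.

For optimality take $f=N$ with $m=1$. Set $d_k=\lambda$ for $k\in S$ and $d_k=1/\lambda$ otherwise, and let $\lambda\to\infty$. The averaging density is proportional to

$$\frac{t}{(t+1)^3(t+d_I)(t+d_J)} .$$

If $S$ contains $I$ or $J$, the normalised density tends to a fixed integrable one. If $S$ contains neither, the measure becomes uniform in $\ln t$ on $1/\lambda<t<1$, up to parts of relative weight $O(1/\ln\lambda)$. In both cases it concentrates on $1/\lambda\ll t\ll\lambda$, where $U\to\Pi_S$. Each of the points (3.5) is therefore a limit of $\Delta^{\rm eff}_{IJ}$. ∎

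*Three generations.* For $n=3$, Eq. (B.1) gives

$$T_{12}=\frac{\Delta_{12}-u_3\Delta_{13}\Delta_{32}}{\det Y}.$$

The corners with $u_3=0$ give the first two points of Eq. (3.6). The corners with $u_3=1$ give $\Delta'/\det Y$. Since $1/\det Y=\omega_{(1,3,2)}$, Theorem 1 places these between the last two points.

Every point of $\mathcal P$ is thus a point of the segment $[\Delta_{12},\Delta']$ multiplied by a real number not smaller than 1. This proves Eq. (3.7).

To see that Eq. (3.7) is optimal, take $f=N$, $m=1$, $d_1=d_2=1/\lambda$ and $d_3=\lambda^{x-1}$. In the limiting measure, which is uniform in $\ln t$, one has $u_1,u_2\to0$ and $\langle u_3\rangle\to x$. Hence $\Delta^{\rm eff}_{12}\to\Delta_{12}-x\Delta_{13}\Delta_{32}$.

## C Gaugino–higgsino insertions

We prove Theorem 3 by the method of majorants. Split $H=H_0+H_V$ in the same way as $\mathbf m$.

*Convergence and remainder.* The unperturbed resolvents $\mathcal G^0_\pm$ are block diagonal, with block norms $a$ and $b$. The perturbation $H_V$ has only $gh$ and $hg$ blocks, of norm $m_V$. Compare the series

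$$\mathcal G_\pm=\sum_{k\ge0}(-\mathcal G^0_\pm H_V)^k\,\mathcal G^0_\pm$$

with the expansion of $B$ in $m_V$. The norm of each block of each term is at most the corresponding entry for $B$. The series for $B$ has non-negative terms, and it converges because $m_V^2ab\le\kappa<1$.

This term-by-term domination is preserved under matrix multiplication. It is also preserved under linear combinations whose coefficients have moduli summing to 1, such as $P$ and $Q$. So $\mathcal K$ is dominated by $B^r$ in every order, and summing the orders beyond the leading one gives $E_r^{xy}$.

*Proof of Eq. (3.9).* Use $\sum_{r\ge1} z^{r-1}B^r=(B^{-1}-z)^{-1}$. The term of order $m_V^{2k-1}$ in $(B^r)_{gh}$ is then

$$m_V^{2k-1}(ab)^k\,c_{r,k},\qquad c_{r,k}=[z^{r-1}]\ (1-za)^{-k}(1-zb)^{-k}.$$

For $r=3$, the inequality $2ab\le a^2+b^2$ gives

$$c_{3,k}=\binom{k+1}2(a^2+b^2)+k^2ab\ \le\ \frac12\binom{2k+1}2\,(a^2+b^2).$$

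For $r=5$, put $h=a^4+a^2b^2+b^4$. Then

$$c_{5,k}=\alpha_0h+\alpha_1\,ab(a^2+b^2)+(\alpha_2-\alpha_0)\,a^2b^2,$$

with $\alpha_0=\binom{k+3}4$, $\alpha_1=k\binom{k+2}3$ and $\alpha_2=\binom{k+1}2^2\ge\alpha_0$. The inequalities $ab(a^2+b^2)\le\frac23h$ and $a^2b^2\le\frac13h$ are both saturated at $a=b$. They give $c_{5,k}\le\frac13\binom{2k+3}4h$.

For $k\ge2$ one also has

$$m_V^{2k-1}(ab)^k\le m_VM_g|\mu|\,a^2b^2\,\kappa^{k-1}.$$

Finally, $a^2b^2(a^2+b^2)$ and $a^2b^2h$ equal $|(a^{2q}-b^{2q})/(M_g^2-|\mu|^2)|$ for $q=2$ and $q=3$, respectively. Summing over $j=k-1\ge1$ gives Eq. (3.9).

*Optimality.* Let $\tan\beta=1$, $M_1=M_2>0$ and $\mu>0$. The chargino matrix then equals

$$\begin{pmatrix}M_2&m_V\\m_V&\mu\end{pmatrix},$$

and the neutralino matrix contains the same matrix as a decoupled block. At $t=0$ one has $P=H^{-1}$, and the inverse of this block is $B$ with the sign of its off-diagonal entries reversed. The remainders of $P^r$ therefore have norm exactly $E_r^{xy}$. The block becomes singular at $\kappa=1$. ∎
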